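\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fw}{\mathfrak w}
\newcommand{\id}{\mathrm{id}}
\newcommand\defn[1]{{\bf #1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Classes of irreducible subvarieties form a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The realization problem asks which cycle classes on a projective variety
are limits of multiples of classes of irreducible subvarieties. These
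classes form a closed cone, which is usually not convex and has been
described in only a few cases. We determine its topology for every flag
variety $G/P$ and every abelian variety, for cycles of any dimension and
in any characteristic: its projectivization is a closed ball of full
dimension. In particular the space of volume polynomials is a ball, as
Br\"and\'en showed for the larger space of Lorentzian polynomials. The
proof constructs a one-parameter semigroup of linear operators, all coming
from correspondences, that moves the cone into its own interior.
\end{abstract}

\maketitle

\section{Introduction, and statement of results}\label{sec:intro}

Fix an algebraically closed field $k$ of any characteristic. Varieties
over $k$ will be reduced and irreducible. For $X$ a smooth projective
variety of dimension $n$, and $0\le d\le n$, let $N_d(X)$ be the real vector
space of $d$-cycles modulo numerical equivalence. Let $R_d(X)\subseteq N_d(X)$
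be the closure of
\[
 \{\,c\,[Y] \ :\ c\ge 0,\ \ Y\subseteq X \text{ a subvariety of dimension } d\,\}.
\]
Its elements are the \defn{realizable classes} (in the terminology of
\cite{HHMWW}, the classes realizable over $\RR$). We write $\PP R_d(X)$ for the
image of $R_d(X)\setminus\{0\}$ in the real projective space of $N_d(X)$.

The realization problem is to describe $R_d(X)$. Huh solved it for a product
of two projective spaces, where the realizable classes are the log-concave
sequences with no internal zeros \cite{Huh1}. It has also been solved for
surfaces in products of projective spaces and in Grassmannians \cite{HHMWW},
and for Grassmannians of lines and classes of dimension or codimension at most
$3$ in Grassmannians \cite{CR}. No description is known for a general product
of projective spaces. In that case the problem is to characterize the
\defn{volume polynomials}, which are the limits of nonnegative multiples of
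the polynomials
\[
 (x_1D_1+\cdots+x_mD_m)^d\cdot [Y],
\]
where $Y$ is a projective variety of dimension $d$ and the $D_i$ are nef
$\QQ$-divisors on $Y$. See \cite{Huh3} for a survey.

In this paper we determine $\PP R_d(X)$ as a topological space. Call $X$
\defn{homogeneous} if a smooth connected algebraic group acts transitively on it.

\begin{thm*}
Let $X$ be a projective homogeneous variety and $0\le d\le \dim X$.
\begin{enumerate}
\item The space $\PP R_d(X)$ is contractible, and is the closure of its interior.
\item If $X$ is a flag variety $G/P$ or an abelian variety, then $\PP R_d(X)$
is homeomorphic to a closed ball of dimension $r=\dim N_d(X)-1$. Indeed it
lies in an affine chart of $\PP N_d(X)$, and some homeomorphism from this
chart to $\RR^r$ takes it to the unit ball. Its boundary has measure zero.
\item The nonzero volume polynomials of degree $d$ in $m$ variables, up to
scale, form a closed ball of dimension $\binom{m+d-1}{d}-1$. One also gets a
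closed ball after bounding the degree in each variable, provided that the
bounds add up to at least $d$.
\end{enumerate}
\end{thm*}

Volume polynomials are Lorentzian. Br\"and\'en and Huh showed that the space
of Lorentzian polynomials is contractible and conjectured that it is a ball
\cite{BH}. Br\"and\'en proved this \cite{Bra}, using the contractive flows of
Galashin, Karp and Lam \cite{GKL}; for related spaces see \cite{BHKL,CQ,DS}.
His theorem gives (3) when $d\le 2$ or $m\le 2$, since the two classes of
polynomials then agree. They differ already for ternary cubics \cite{Huh2}.
As far as we know, (2) and (3) were previously available only in cases where
the realization problem itself had been solved.

We also use a contractive flow. The difficulty is to show that it takes the
boundary into the interior. For Lorentzian polynomials one checks this
against the defining inequalities, and here we have no such inequalities. We
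work instead with the semigroup $\cS$ of linear operators preserving $R_d(X)$,
and find an operator $A$ such that \emph{every} operator near $e^{tA}$ lies in
$\cS$, for each $t>0$.

Irreducible correspondences give elements of $\cS$; this idea is due to
Grund, Huh, Micha{\l}ek, S\"uss and Wang \cite{GHMSW}. We recall it, and prove
(1), in \S\ref{sec:corr}. The topological step is in \S\ref{sec:flow}. For flag
varieties (\S\ref{sec:flag}) the perturbations of $e^{tA}$ come from the
components of a degeneration of the diagonal. For abelian varieties
(\S\ref{sec:abelian}) they come from Huh's theorem. We deduce (3) in
\S\ref{sec:volume}.

Our argument for (2) does not cover the product of an abelian variety and a
flag variety, both of positive dimension. For these we prove only (1).

\section{Correspondences and realizable classes}\label{sec:corr}

Every projective homogeneous variety is the product of an abelian variety and
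the quotient of a semisimple group by a parabolic subgroup scheme \cite{San}.
So we may and will assume that the transitive group $G$ has connected
stabilizers. We write $R(X)$ for the union of the $R_d(X)$. It is immediate
that pushforwards and exterior products of realizable classes are realizable.

The first part of the next lemma is essentially \cite[Lemma 2.1]{GHMSW}. We
include a proof, which also gives the second part.

\begin{lemma}\label{L:product}
Let $f:X'\to X$ be a morphism of smooth projective varieties, with $X$ homogeneous.
\begin{enumerate}
\item If $\alpha\in R(X')$ and $\beta\in R(X)$, then $\alpha\cdot f^*\beta\in R(X')$.
\item Let $Y\subseteq X'$ and $W\subseteq X$ be subvarieties with
$\dim Y+\dim W=\dim X$. If $Y\cap f^{-1}(W)$ has an isolated point, then
$[Y]\cdot f^*[W]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may take $\alpha=[Y]$ and $\beta=[W]$ in (1). Put
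\[
 I=\{(g,y)\in G\times Y \ :\ f(y)\in gW\}.
\]
The map $I\to Y\times W$, $(g,y)\mapsto (y,g^{-1}f(y))$, is a base change of the
map $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$. The latter is flat with
irreducible fibers. So $I$ is irreducible, of dimension $\dim G+e$, where
$e=\dim Y+\dim W-\dim X$. For general $g$ the fiber $I_g=Y\cap f^{-1}(gW)$ is
therefore empty or of pure dimension $e$. Hence $[Y]\cdot f^*[W]$ is a
combination of the components of $I_g$ with positive coefficients. In (2) we
have $e=0$, and the isolated point forces $I\to G$ to be dominant. This proves (2).

For (1) we may assume that $I\to G$ is dominant. Choose a finite Galois
\'etale cover $G'$ of a dense open subset of $G$ such that each component
$I_j$ of $I\times_G G'$, with its reduced structure, is flat over $G'$ with
irreducible fibers. By flatness the fibers of $I_j$ all have the same class in
$N_e(X')$. The Galois group permutes the $I_j$ transitively, so this class does
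not depend on $j$. Thus the components of a general $I_g$ have positively
proportional classes, and $[Y]\cdot f^*[W]$ is a positive multiple of any one of them.
\end{proof}

The next two lemmas produce realizable classes that remain realizable after
perturbation. In both, $X$ is any smooth projective variety.

\begin{lemma}\label{L:divisors}
Let $f:Z\to X$ be a morphism from a projective variety of dimension $e+1\ge2$.
Let $D$ be an ample and $F$ a nef Cartier divisor on $Z$, and let
$E_1,\dots,E_m\subset Z$ be subvarieties of dimension $e$. There is an
$\varepsilon>0$ such that
\[
 f_*\Big(cF+D+\sum_j a_jE_j\Big)\in R_e(X)
 \qquad\text{whenever } c\ge0 \text{ and all } |a_j|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
We may replace $Z$ by its normalization, and each $E_j$ by a prime divisor
above it. Choose $N$ so that the reflexive sheaves $\mathcal O_Z(ND\pm E_j)$ are
globally generated. Then the linear systems $|ND\pm E_j|$ have no fixed
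components. Take $\varepsilon$ with $mN\varepsilon<1$.

By continuity we may assume that $c$ and the $a_j$ are rational. Then
$cF+D+\sum a_jE_j$ is the sum of a nonnegative combination of the
$ND\pm E_j$ and the ample $\QQ$-divisor $cF+(1-N\sum|a_j|)D$. So some multiple
of it moves in a linear system that has no fixed component and is birational
onto its image. This system defines a morphism away from a subset of
codimension at least $2$. By Bertini's irreducibility theorem
\cite[Th\'eor\`eme 6.3]{Jou}, its general member is a multiple of a single prime
divisor. The pushforward of this member is realizable.
\end{proof}

\begin{lemma}\label{L:interior}
Let $f:Z\to X$ be a surjective morphism from a projective variety, let $D$ be
an ample $\QQ$-divisor on $Z$, and let $1\le e<\dim X$. Then
$f_*(D^{\dim Z-e})$ is an interior point of $R_e(X)$.
\end{lemma}

\begin{proof}
Since $f$ is surjective, there are subvarieties $E_1,\dots,E_m\subset Z$ of
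dimension $e$ whose pushforwards span $N_e(X)$. Let $E$ be their union. If
$\dim Z=e+1$, apply Lemma \ref{L:divisors} to a multiple of $D$.

Otherwise $E$ has codimension at least $2$. For $N$ large and divisible, the
sections of $ND$ vanishing on $E$ embed $Z\setminus E$ in a projective space. By
Bertini's theorem, the divisor of a general such section has irreducible
support $Z'\supseteq E$. As $[Z']$ is a positive multiple of $D\cdot[Z]$, we may
replace $Z$ by $Z'$, keeping the same $E_j$, and repeat.
\end{proof}

From now on $X$ is homogeneous of dimension $n\ge1$. We fix $d$ and put
$V=N_d(X)$ and $R=R_d(X)$. Fix an ample class $H$, and let
$\deg\alpha=\alpha\cdot H^d$. If $W$ is a subvariety of codimension $d$, then
$cH^d-[W]$ is effective for large $c$. By Lemma \ref{L:product} we get
$0\le\alpha\cdot[W]\le c\deg\alpha$ for all $\alpha\in R$. So $\deg$ is positive
on $R\setminus\{0\}$.

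Let
\[
 \cS=\{S\in\End V \ :\ SR\subseteq R\}.
\]
This is a closed cone, and is closed under composition. Let $\cS^\circ$ be its
interior in $\End V$. A class $\Gamma\in N_n(X\times X)$ acts on $V$ by
$\alpha\mapsto p_{2*}(p_1^*\alpha\cdot\Gamma)$.

\begin{lemma}\label{L:semigroup}\
\begin{enumerate}
\item Classes in $R_n(X\times X)$ act by elements of $\cS$, and interior points
of $R_n(X\times X)$ act by elements of $\cS^\circ$.
\item If $S\in\cS^\circ$, then $S(R\setminus\{0\})\subseteq\Int R$.
\item If $S\in\cS^\circ$ and $S'\in\cS$ is invertible, then $SS'\in\cS^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (1) is Lemma \ref{L:product} on $X\times X$. The linear map
$N_n(X\times X)\to\End V$ is surjective, since exterior products of classes give
all operators of rank one. So it is open, and the second claim follows. For
(2) and (3), the maps $S\mapsto S\alpha$ (for $\alpha\ne0$) and $S\mapsto SS'$ are
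open as well.
\end{proof}

\begin{theorem}\label{T:contractible}
The space $\PP R$ is contractible, and is the closure of its interior.
\end{theorem}

\begin{proof}
Let $\overline G$ be a projective compactification of $G$, of dimension $q$, and
let $M$ be a very ample divisor on it. Let $Z\subseteq\overline G\times X\times X$
be the closure of $\{(g,x,gx)\}$. The projection $f:Z\to X\times X$ is
surjective. With $H'=p_1^*H+p_2^*H$, put
\[
 \Gamma_s=f_*\big((M+sH')^q\big)=\sum_{j=0}^{n}\binom qj s^j\,(H')^j\cdot f_*(M^{q-j}).
\]
The terms with $j>n$ are absent because $f_*(M^{q-j})$ has dimension $n+j$.
Let $S_s$ be the operator defined by $\Gamma_s$. By Lemmas \ref{L:interior} and
\ref{L:semigroup}, $S_s\in\cS^\circ$ for rational $s>0$. Hence $S_s\in\cS$ for
all $s\ge0$.

The class $f_*(M^q)$ is a sum of graphs of elements of $G$, so $S_0$ is a positive
multiple of the identity. Letting $s\to0$, we see that $R$ is the closure of its
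interior. As $M$ is ample on the fibers of $f$, the class $f_*(M^{q-n})$ is a
positive multiple of $[X\times X]$. So as $s\to\infty$, the operator
$(1+s)^{-n}S_s$ tends to a positive multiple of
$\alpha\mapsto(\deg\alpha)H^{n-d}$. Finally, all the coefficients of $\Gamma_s$
are effective, so $\deg S_s\alpha\ge\deg S_0\alpha>0$ for
$\alpha\in R\setminus\{0\}$. Thus the operators $(1+s)^{-n}S_s$, for
$s\in[0,\infty]$, give a homotopy from the identity of $\PP R$ to a constant map.
\end{proof}

\section{From semigroups to balls}\label{sec:flow}

The following is a linear version of the argument of \cite{GKL}. It does not
require any description of $R$.

\begin{prop}\label{P:ball}
Suppose that some $A\in\End V$ has $e^{tA}\in\cS^\circ$ for all $t>0$. Then the
conclusions of part (2) of the Theorem hold for $\PP R$.
\end{prop}

\begin{proof}
We may assume that $\dim V\ge2$. The convex hull $K$ of $R$ is the cone over the
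convex hull of the compact set $R\cap\{\deg=1\}$, so it is closed and contains no
line. By Lemma \ref{L:semigroup}, $e^A$ maps $K\setminus\{0\}$ into the interior
of $K$. The Perron--Frobenius theorem for cones \cite[Chapter 1]{BP} now says
that the spectral radius of $e^A$ is a simple eigenvalue, that all other
eigenvalues have smaller modulus, and that there is a corresponding left
eigenvector $\phi\in V^*$ which is positive on $K\setminus\{0\}$. Let $v$ be the
right eigenvector with $\phi(v)=1$. Since $A$ commutes with $e^A$, we have
$Av=\mu v$ and $\phi A=\mu\phi$ for a real number $\mu$. The eigenvalues of
$A-\mu$ on $V_0=\ker\phi$ have negative real part.

Identify the affine chart $\{\phi=1\}$ with $V_0$, taking $v$ as the origin. Then
$\PP R$ becomes a compact set $Q\subset V_0$. The flow $\Phi_t=e^{t(A-\mu)}$ on
$V_0$ satisfies
\begin{equation}\label{E:inward}
 \Phi_t(Q)\subseteq\Int Q\qquad\text{for } t>0 .
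\end{equation}
Every orbit tends to $0$. So $0\in Q$, and then $0\in\Int Q$ by \eqref{E:inward}.

Given a Euclidean norm $\|\cdot\|$ on $V_0$, define another by
$|x|^2=\int_0^\infty\|\Phi_tx\|^2\,dt$, and let $\Sigma$ be its unit sphere. We
have $\frac{d}{dt}|\Phi_tx|^2=-\|\Phi_tx\|^2$. So each nonzero orbit crosses
$\Sigma$ exactly once, and transversally, and $(t,\sigma)\mapsto\Phi_t\sigma$ is a
diffeomorphism from $\RR\times\Sigma$ to $V_0\setminus\{0\}$.

For $\sigma\in\Sigma$, the set of $t$ with $\Phi_t\sigma\in Q$ is closed, nonempty
and bounded below. By \eqref{E:inward} it is an interval $[h(\sigma),\infty)$,
and $\Phi_t\sigma\in\Int Q$ exactly when $t>h(\sigma)$. Thus
$\{t\ge h(\sigma)\}$ is closed and $\{t>h(\sigma)\}$ is open in $\RR\times\Sigma$,
so $h$ is continuous. The map
\[
 \Phi_{t+h(\sigma)}\sigma\longmapsto e^{-t}\sigma,\qquad 0\longmapsto0
\]
is a homeomorphism of $V_0$ taking $Q$ to the unit ball. In the coordinates
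$(t,\sigma)$ the boundary of $Q$ is the graph of $h$, which has measure zero.
\end{proof}

We will look for $A$ in the set
\[
 \fw=\{A\in\End V \ :\ e^{tA}\in\cS\text{ for all }t\ge0\}.
\]

\begin{lemma}\label{L:wedge}
The set $\fw$ is closed under addition. If $c\cdot\id+A\in\cS$ for all $c>0$,
then $A\in\fw$.
\end{lemma}

\begin{proof}
We have $e^{t(A+A')}=\lim_j(e^{tA/j}e^{tA'/j})^j$ and
$e^{tA}=\lim_j(\id+tA/j)^j$.
\end{proof}

\section{Flag varieties}\label{sec:flag}

Let $X=G/P$, with $G$ connected reductive and $P$ a parabolic subgroup. Fix
opposite Borel subgroups $B\subseteq P$ and $B^-$, with common maximal torus $T$.
Let $W^P$ be the set of minimal coset representatives in the Weyl group. For
$w\in W^P$, let $X_w=\overline{BwP/P}$ and $X^w=\overline{B^-wP/P}$. These have
dimension and codimension $\ell(w)$ respectively, and their classes form dual
bases.

Let $J=\{w\in W^P:\ell(w)=d\}$. We write operators on $V$ as matrices in the
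basis $\{[X_w]\}_{w\in J}$, so that $C_{vu}$ is the coefficient of $[X_v]$ in
$C[X_u]$. Effective correspondences act by nonnegative matrices. The
correspondence $X^w\times X_w$ acts by the diagonal matrix unit $e_w$. For a
nonnegative matrix $C$, draw an arrow $u\to v$ if $C_{vu}>0$, and call $C$
\defn{irreducible} if there is a directed path from any index to any other.

\subsection{Perturbing the diagonal entries}

\begin{prop}\label{P:wedge}
There is an irreducible nonnegative matrix $C$ such that $C+\Lambda\in\fw$ for all
sufficiently small diagonal matrices $\Lambda$.
\end{prop}

\begin{proof}
We use several varieties $Z\subset\PP^1\times X\times X$ of dimension $n+1$, each
the closure of a one-parameter family of graphs of elements of $G$. For such a
$Z$, let $f:Z\to X\times X$ be the projection, let $F$ be a general fiber over
$\PP^1$, and let $D$ be the ample divisor $F+p_1^*H+p_2^*H$. Then $f_*F$ acts as
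the identity. Let $C_Z$ be the nonnegative matrix by which $f_*D$ acts. By
Lemmas \ref{L:divisors}, \ref{L:semigroup} and \ref{L:wedge}, we have $C_Z\in\fw$.

The first family is the standard degeneration of the diagonal (see \cite{Bri}).
Let $\tau$ be a regular dominant cocharacter of $T$, and let $Z_0$ be the closure
of $\{(z,\tau(z)x,x):z\in k^*,\ x\in X\}$. The point $wP$ has an open neighborhood
which is $T$-equivariantly a vector space $V^+\oplus V^-$. Here $V^+=BwP/P$ and
$V^-=B^-wP/P$, and $\tau$ has positive weights on $V^+$ and negative weights on
$V^-$. For $a\in V^+$ and $b\in V^-$, put $x_z=(a,\tau(z)^{-1}b)$. As $z\to0$ we
have $x_z\to(a,0)$ and $\tau(z)x_z\to(0,b)$. So $Z_0$ contains the
$n$-dimensional varieties $\{0\}\times X^w\times X_w$. Taking these as the $E_j$ in
Lemma \ref{L:divisors}, we find that $c\cdot\id+C_{Z_0}+\Lambda\in\cS$ for all
$c\ge0$ and all diagonal $\Lambda$ in a fixed neighborhood of $0$. Hence
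$C_{Z_0}+\Lambda\in\fw$.

Next let $s_i$ be a simple reflection, with representative $\dot s_i\in G$,
minimal parabolic $P_i\supset B$, and negative root subgroup $y_i:k\to P_i$. Let
$Z_i$ be the closure of $\{(z,x,\dot s_iy_i(z)x):z\in k,\ x\in X\}$. Let
$U_i:N_d(X)\to N_{d+1}(X)$ be the operator defined by $f_*[Z_i]$. The summand
$p_2^*H$ of $D$ shows that $C_{Z_i}$ is at least $\alpha\mapsto H\cdot U_i\alpha$,
entry by entry.

Suppose that $u\in J$ and $P_iX_u\ne X_u$. Then $w=s_iu$ lies in $W^P$, has
length $d+1$, and satisfies $P_iX_u=X_w$. The coefficient of $[X_w]$ in $U_i[X_u]$
is $f_*[Z_i]\cdot[X_u\times X^w]$. Consider a point of $f^{-1}(X_u\times X^w)$ with
$z\in k$. Its last coordinate lies in $X_w\cap X^w=\{wP\}$, so its middle
coordinate is $y_i(-z)uP$. For $z\neq0$ this lies in $BwP/P$, and so not in $X_u$.
Thus there is exactly one such point, and by Lemma \ref{L:product}(2) the
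coefficient is positive. By Chevalley's formula, every Schubert divisor of $X_w$
occurs in $H\cdot[X_w]$. We conclude that
\begin{equation}\label{E:arrow}
 (C_{Z_i})_{vu}>0\qquad\text{if } u,v\in J,\ \ P_iX_u\ne X_u,\ \text{ and } X_v\subset P_iX_u .
\end{equation}

Put $C=C_{Z_0}+\sum_iC_{Z_i}$. By Lemma \ref{L:wedge}, it remains only to check
that $C$ is irreducible. Let $u,v\in J$. Choose a reduced word
$v=s_{i_d}\cdots s_{i_1}$ and put $v_j=s_{i_j}\cdots s_{i_1}$, so that
$X_{v_j}=P_{i_j}X_{v_{j-1}}$. We construct $u_0,\dots,u_d\in J$, all reachable from
$u$, with $X_{v_j}\subseteq X_{u_j}$. Take $u_0=u$. Given $u_{j-1}$, we have
$X_{v_j}\subseteq P_{i_j}X_{u_{j-1}}$. If the right side is $X_{u_{j-1}}$, take
$u_j=u_{j-1}$. Otherwise it has dimension $d+1>j$, so $X_{v_j}$ lies in one of its
Schubert divisors $X_{u_j}$, and \eqref{E:arrow} gives an arrow $u_{j-1}\to u_j$.
Comparing dimensions, $u_d=v$.
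\end{proof}

\subsection{Perturbing all the entries}

Along the flow, the diagonal perturbations spread to all directions. The
condition in the next lemma is the Kalman rank condition of linear control
theory, and the use we make of it is standard there; compare \cite{JS}.

\begin{lemma}\label{L:Kalman}
Let $C$ be an irreducible nonnegative matrix. For a dense set of diagonal
matrices $\Lambda$, the matrices $\ad(C+\Lambda)^j(e_w)$, for $j\ge0$ and $w\in J$,
span $\End V$.
\end{lemma}

\begin{proof}
The condition is Zariski open in $\Lambda$, and is unchanged by rescaling
$C+\Lambda$. So it is enough to verify it for a single matrix
$A=\Lambda+\delta C$ with $\delta\ne0$. We take $\Lambda$ with general entries
$\lambda_w$, and then take $\delta$ small.

The matrix $A$ has simple eigenvalues $\mu_u=\lambda_u+O(\delta)$, and the
differences $\mu_u-\mu_v$ for $u\ne v$ are distinct and nonzero. Let $r_u$ and
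$l_u$ be right and left eigenvectors for $\mu_u$, normalized by
$r_u(u)=l_u(u)=1$. They are analytic in $\delta$, and at $\delta=0$ they are
coordinate vectors.

We claim that $r_u(v)\ne0$ for all $u$ and $v$. For $v\ne u$ we have
\[
 (\mu_u-\lambda_v)\,r_u(v)=\delta\sum_wC_{vw}\,r_u(w).
\]
Let $p$ be the length of a shortest directed path from $u$ to $v$. Iterating this
equation gives
\[
 r_u(v)=\delta^p\sum_{u=w_0\to\cdots\to w_p=v}\ \prod_{j=1}^p
 \frac{C_{w_jw_{j-1}}}{\lambda_u-\lambda_{w_j}}\ +\ O(\delta^{p+1}).
\]
The sum is a rational function of $\Lambda$ which is positive when $\lambda_u$ is
the largest entry. So it is nonzero for general $\Lambda$, proving the claim.

Now let $M$ be orthogonal, under the trace form, to all the $\ad(A)^j(e_w)$. Then
every $\ad(A)^j(M)$ has zero diagonal, and so does the component of $M$ in each
eigenspace of $\ad(A)$. Write $M=\sum c_{uv}\,r_ul_v$. For $u\ne v$, the term
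$c_{uv}\,r_ul_v$ is such a component, and its $(v,v)$ entry is $c_{uv}\,r_u(v)$.
Hence $c_{uv}=0$. The remaining component gives $\sum_uc_{uu}\,r_u(w)l_u(w)=0$ for
all $w$. The matrix $\big(r_u(w)l_u(w)\big)$ is close to the identity, so each
$c_{uu}=0$. Thus $M=0$.
\end{proof}

\begin{theorem}\label{T:flag}
For $X=G/P$, there is an $A\in\End V$ with $e^{tA}\in\cS^\circ$ for all $t>0$.
\end{theorem}

\begin{proof}
By Proposition \ref{P:wedge} and Lemma \ref{L:Kalman}, we can choose $A$ so that
$A+\Lambda\in\fw$ for all small diagonal $\Lambda$, and so that the
$\ad(A)^j(e_w)$ span $\End V$. Fix $t>0$. For a positive integer $N$ put
$\eta=t/N$, and consider the map
\[
 \Psi(\Lambda_1,\dots,\Lambda_N)=e^{\eta(A+\Lambda_N)}\cdots e^{\eta(A+\Lambda_1)}
\]
on $N$-tuples of diagonal matrices. It sends $0$ to $e^{tA}$, and sends a
neighborhood of $0$ into $\cS$. Its derivative at $0$ is
\[
 (\Lambda_1,\dots,\Lambda_N)\longmapsto
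 e^{tA}\sum_{j=1}^N\int_{(j-1)\eta}^{j\eta}e^{-sA}\Lambda_j\,e^{sA}\,ds .
\]
The matrices $e^{-sA}e_w\,e^{sA}$, for $0<s<t$ and $w\in J$, span $\End V$: a linear
form vanishing on them vanishes on their Taylor coefficients at $s=0$. Choose
a basis from among them. For $N$ large, each member of this basis is close to
the average of $e^{-sA}e_w\,e^{sA}$ over one of the $N$ intervals. So the derivative
is surjective, and $\cS$ contains a neighborhood of $e^{tA}$.
\end{proof}

With Proposition \ref{P:ball}, this proves part (2) of the Theorem for flag varieties.

\section{Abelian varieties}\label{sec:abelian}

Let $X$ be an abelian variety. Its diagonal does not degenerate as it did in
\S\ref{sec:flag}, and we need another source of perturbations. Write $*$ for the
Pontryagin product, and put $\chi=H^n/n!$. Define operators on
$\bigoplus_e N_e(X)$ by
\[
 L\alpha=H\cdot\alpha,\qquad U\alpha=\frac{H^{n-1}}{(n-1)!\,\chi}*\alpha .
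\]
We use two known results.

\begin{prop}[\cite{Kun}; see also \cite{Bea}]\label{P:sl2}
The operator $LU-UL$ acts on $N_e(X)$ as the scalar $n-2e$.
\end{prop}

\begin{prop}[{\cite[Theorem 21]{Huh1}}]\label{P:Huh}
Let $b_0,\dots,b_n$ be a log-concave sequence of nonnegative real numbers with no
internal zeros. Then $\sum_jb_j\,h_1^jh_2^{n-j}$ is realizable in
$\PP^n\times\PP^n$, where $h_1$ and $h_2$ are the hyperplane classes.
\end{prop}

Proposition \ref{P:sl2} gives $U(H^j)=j(n-j+1)H^{j-1}$. Applying this repeatedly
to the class $H^n/(n!\chi)$ of a point, which is the unit for $*$, we get
\begin{equation}\label{E:Poincare}
 U^j\alpha=\frac{j!}{(n-j)!\,\chi}\ H^{n-j}*\alpha .
\end{equation}

Let $A_j=U^jL^j\in\End V$, and let $A=A_1$. Thus $A_0=\id$, and $A_j=0$ for $j>d$.
Proposition \ref{P:sl2} also gives
\begin{equation}\label{E:recursion}
 AA_j=A_{j+1}+c_jA_j,\qquad c_j=j(n-2d+j+1).
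\end{equation}
So $A_0,\dots,A_d$ span the algebra $\cA=\RR[A]$. Define a linear surjection
$\RR^{d+1}\to\cA$ by
\[
 b=(b_0,\dots,b_d)\ \longmapsto\ S(b)=\sum_{j=0}^d b_j\,\frac{(n-j)!}{j!}\,A_j .
\]

\begin{lemma}\label{L:abelian}\
\begin{enumerate}
\item If $b$ is nonnegative and log-concave with no internal zeros, then $S(b)\in\cS$.
\item The identity is a limit of elements of $\cA\cap\cS^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta:X\times X\to X$ be the map $(x,y)\mapsto y-x$. For
$b_0,\dots,b_n\in\RR$, the correspondence
\[
 \Gamma=\sum_{j=0}^n b_j\ p_1^*H^j\cdot\delta^*H^{n-j}
\]
acts by $\alpha\mapsto\sum b_j\,H^{n-j}*(H^j\cdot\alpha)$. By \eqref{E:Poincare} this
is the operator $\chi\,S(b_0,\dots,b_d)$.

For (1), extend $b$ by zeros. Choose a finite morphism $\pi:X\to\PP^n$ pulling the
hyperplane class back to a multiple of $H$. Up to a positive scalar, $\Gamma$ is
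the pullback of the class in Proposition \ref{P:Huh} along $(\pi p_1,\pi\delta)$.
It is realizable by Lemma \ref{L:product}, so $S(b)\in\cS$.

For (2), take $b_j=\binom nj s^j$ with $s>0$ rational. Then
$\Gamma=(s\,p_1^*H+\delta^*H)^n$. This is a power of an ample class, because
$(p_1,\delta)$ is an automorphism of $X\times X$. By Lemmas \ref{L:interior} and
\ref{L:semigroup}, the operator $S(b_0,\dots,b_d)/n!$ lies in $\cS^\circ$. It tends
to the identity as $s\to0$.
\end{proof}

\begin{theorem}\label{T:abelian}
For $X$ an abelian variety and $A=UL$, we have $e^{tA}\in\cS^\circ$ for all $t>0$.
\end{theorem}

\begin{proof}
By \eqref{E:recursion}, $e^{tA}=\sum_{j=0}^da_j(t)A_j$, where $a_0=1$ and the
remaining coefficients solve $a_j'=c_ja_j+a_{j-1}$ with $a_j(0)=0$. Hence
$a_j(t)=(1+O(t))\,t^j/j!$, and
\[
 e^{tA}=S(b(t)),\qquad b_j(t)=(1+O(t))\,\frac{t^j}{(n-j)!} .
\]
For $0<j<d$ we have
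\[
 \lim_{t\to0}\ \frac{b_j(t)^2}{b_{j-1}(t)\,b_{j+1}(t)}=\frac{n-j+1}{n-j}>1 .
\]
So for small $t>0$ the sequence $b(t)$ is positive and strictly log-concave. These
are open conditions. By Lemma \ref{L:abelian}(1), $\cS$ contains a neighborhood of
$e^{tA}$ in $\cA$.

By Lemma \ref{L:abelian}(2) we can choose an invertible $S\in\cA\cap\cS^\circ$ so
close to the identity that $S^{-1}e^{tA}\in\cA$ lies in this neighborhood. Then
$e^{tA}=S\cdot S^{-1}e^{tA}$ lies in $\cS^\circ$ by Lemma \ref{L:semigroup}(3). This
proves the claim for all small $t>0$, and taking powers gives it for all $t>0$.
\end{proof}

With Proposition \ref{P:ball}, this completes the proof of part (2) of the Theorem.

\section{Volume polynomials}\label{sec:volume}

Let $\kappa=(\kappa_1,\dots,\kappa_m)$, with $0\le\kappa_i\le d$ and
$\sum\kappa_i\ge d$. Put $\PP^\kappa=\prod_i\PP^{\kappa_i}$, with hyperplane classes
$h_i$. The map
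\[
 \alpha\longmapsto\alpha\cdot(x_1h_1+\cdots+x_mh_m)^d
\]
identifies $N_d(\PP^\kappa)$ with the space of forms of degree $d$ whose degree in
each $x_i$ is at most $\kappa_i$. The following dictionary is well known (see
\cite{GHMSW,Huh3}).

\begin{lemma}\label{L:dictionary}
This map identifies $R_d(\PP^\kappa)$ with the set of volume polynomials of degree
$d$ whose degree in each $x_i$ is at most $\kappa_i$.
\end{lemma}

\begin{proof}
Realizable classes give volume polynomials, since the $h_i$ are nef. Conversely,
every volume polynomial is a limit of multiples of polynomials
$(\sum x_iD_i)^d\cdot[Y]$ with the $D_i$ very ample. As $\dim Y=d$, a general choice
of $d+1$ sections of $D_i$ defines a morphism $Y\to\PP^d$. Pushing $[Y]$ forward
along the product of these morphisms, we see that every volume polynomial comes
from a class in $R_d((\PP^d)^m)$.

Now take the product of the closures of the graphs of linear projections
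$\PP^d\dashrightarrow\PP^{\kappa_i}$. This is an irreducible correspondence from
$(\PP^d)^m$ to $\PP^\kappa$, so it preserves realizability by Lemma
\ref{L:product}. It acts on polynomials by deleting the monomials that violate the
bounds, and so fixes any polynomial that satisfies them.
\end{proof}

Since $\PP^\kappa$ is a flag variety, we obtain part (3) of the Theorem.

\begin{cor}
The nonzero volume polynomials of degree $d$ whose degree in each $x_i$ is at most
$\kappa_i$ form, up to scale, a closed ball. Its dimension is one less than the
number of monomials of degree $d$ obeying these bounds.
\end{cor}

Finally, some hypothesis such as homogeneity is needed even for part (1).

\begin{example}
Let $X$ be the blowup of $\PP^2$ at a point, with exceptional curve $E$, and let $h$
be the pullback of the class of a line. Every irreducible curve other than $E$ has
its class in the nef cone, which is spanned by $h$ and $h-E$. Every nef class is
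realizable. So $\PP R_1(X)$ is the disjoint union of an interval and the point
$[E]$. It is neither connected nor the closure of its interior. An example in which
the interior of $R_1(X)$ is disconnected is given in \cite[\S7]{HHMWW}.
\end{example}

\end{document}
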